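\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\F}{\mathbb{F}}
\newcommand{\fl}{\operatorname{fl}}
\newcommand{\ulp}{\operatorname{ulp}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{algorithm}{Algorithm}

\begin{document}

\title{Faithfully Rounded Summation in Linear Time\\ by Reordering Alone}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The sum $S_n$ of a multiset $X$ of $n$ binary floating-point numbers can be
evaluated with $n-1$ additions in many orders, and the rounding error depends
on the order. We determine how small this error can be made. We first prove
that for every $\epsilon>0$, it is NP-hard to find an order whose actual error
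is within a factor $3-\epsilon$ of the minimum, even if all the numbers are
positive. We then give an algorithm that attains the factor $3$ for every $X$.
Its result is exact whenever $S_n$ is representable. Otherwise its error is
less than $3/4$ of a unit in the last place of $S_n$, however large $n$ is and
however severe the cancellation. The constant $3/4$ is optimal. The algorithm
uses neither extra precision nor compensation, does not need sorted input, and
takes $O(n)$ time in any fixed format such as IEEE binary64. Previously,
orders were chosen to minimize error bounds that can exceed a unit in the last
place by an arbitrarily large factor, and faithful rounding was guaranteed only
by methods that use extra additions or wider accumulators.
\end{abstract}

\section{Introduction}\label{sec:intro}

How much accuracy a floating-point sum can gain from a good order of its
additions is an old question in numerical analysis (see
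\cite{RS88,Hig93,KW00,Job20,HI22,Sao26}). We are given a multiset
$X=\{x_1,\ldots,x_n\}$ of $n\geq2$ floating-point numbers of arbitrary signs,
and we wish to evaluate $S_n=x_1+\cdots+x_n$ with exactly $n-1$ additions. Earlier
studies have compared orders by experiments, by statistical models, or by upper
bounds on their errors. This paper works with the error itself. It shows that
some order always gives nearly full accuracy and that such an order is easy to
find.

We use binary arithmetic with precision $p\geq3$. Let $N=2^p$, and let
$\alpha=2^{-p}$ be the unit roundoff. The {\em floats} are the members of
\[
\F=\{j\cdot2^{e}: j,e\in\mathbb{Z},\ |j|<N\}.
\]
For a real $z$, $\fl(z)$ is the float nearest to $z$, with ties broken to even.
That is, if $z$ is the midpoint of two consecutive floats at distance $d$, then
$\fl(z)$ is the one that is a multiple of $2d$. If all inputs are multiples of
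the smallest subnormal number of an IEEE 754 binary format, then so are all
computed sums, and $\fl(x+y)$ is the default IEEE sum of $x$ and $y$ unless
that sum overflows. Thus our analysis covers gradual underflow; we assume that
no overflow occurs.

An order of evaluation is an {\em addition tree} over $X$, i.e., a binary tree
whose $n$ leaves are the members of $X$ and whose internal nodes have two
children each. The {\em value} of a leaf is its number, the value of an
internal node is $\fl(x+y)$ where $x$ and $y$ are the values of its children,
and the value of the tree is that of its root. We use the following terms.
\begin{itemize}
\item The {\em actual error} $e(T)$ of a tree $T$ is the distance between its
value and $S_n$. The minimum of $e(T)$ over all addition trees over $X$ is
$e_n^*$.
\item For a real $S\neq0$, the {\em unit in the last place} $\ulp(S)$ is the
power of two $U$ with $NU/2\leq|S|<NU$. Powers of two may have negative
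exponents.
\item If $S\notin\F$, its {\em neighbors} $S^-<S<S^+$ are the two floats that
enclose it. They are consecutive multiples of $\ulp(S)$.
\item A float is a {\em faithful rounding} of $S$ if it equals $S$, or if
$S\notin\F$ and it is a neighbor of $S$.
\end{itemize}

Kao and Wang \cite{KW00} set out to minimize $e(T)$. They replaced it by its
first-order bound $\alpha\,C(T)$, where $C(T)$ adds up the absolute values of
the exact partial sums at the internal nodes of $T$. Let $E_n^*$ be the minimum
of this bound over all trees. They proved that attaining $E_n^*$ is NP-hard for
mixed signs, and they came within a factor $O(\log n)$ of it, in linear time
for sorted $X$. The root alone gives $E^*_n\geq\alpha|S_n|$, and $E_n^*$ can
exceed $\alpha|S_n|$ by an arbitrarily large factor. Hence no method of
minimizing $C(T)$ can certify a small relative error through this bound for all
$X$. Indeed, if one knows only that each operation has relative error at most
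$\alpha$, then even the sum of three numbers cannot be guaranteed a small
relative error \cite{DDHK08}.

We return to the original objective $e(T)$. In \S\ref{sec:hard}, we prove that
it is NP-hard to find a tree with $e(T)\leq(3-\epsilon)e_n^*$, for every fixed
$\epsilon>0$. In \S\ref{sec:alg}, we give our main result, an algorithm whose
tree $T$ satisfies
\[
e(T)=0\ \text{ if } S_n\in\F,\qquad
e(T)<\tfrac34\ulp(S_n)\ \text{ if } S_n\notin\F,\qquad\text{and}\qquad
e(T)\leq3e_n^*.
\]
It takes $O(n)$ time in any fixed format, and $O(n\log n)$ time regardless of
the exponent range. In particular, {\em every} binary floating-point sum can be
faithfully rounded by reordering alone. Also,
$e(T)\leq\frac32\alpha|S_n|\leq\frac32E_n^*$. This is a statement about the
actual error; we make no claim about the cost $C(T)$ of our tree. In
\S\ref{sec:limits}, we show that the constant $3/4$ is optimal and that no
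such result holds in decimal arithmetic.

Previously, accuracy independent of cancellation was obtained by adding
rounding errors or split-off parts back into the sum \cite{Pri92,ROO08,ZH10},
or by using accumulators wider than the data \cite{Mal71,DH03,Nea15,GE16}; see
\cite{BJMM23} for a survey. None of these methods is an addition tree over $X$
in the working precision. Recent analyses of addition trees
\cite{HI22,Sao26} still express the error through the sizes of the partial
sums. The ordering methods closest to ours first add numbers that have the
same exponent \cite{BGM22,Ska22}, and accumulators indexed by exponent go back
at least to Malcolm \cite{Mal71}. Such additions can be inexact. We instead
index a number by the position of its last nonzero bit. That two numbers with
the same such position add exactly is elementary, and we do not claim it as
new; our contribution is the treatment of the numbers that remain. On the
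negative side, Kornerup, Lef\`evre, Louvet, and Muller \cite{KLLM12} proved that
no branch-free sequence of additions and subtractions returns $\fl(S_n)$ for
all inputs when $n\geq3$ and the exponents are unbounded. Our lower bounds
concern trees that may depend on the input. They use the familiar effect of
double rounding, and our reduction follows \cite{KW00} in starting from a
padded instance of 3-PARTITION.

\section{Approximating the actual error within a factor below 3 is NP-hard}
\label{sec:hard}

We begin with some properties of rounding that are used throughout the paper.
They are immediate from the definitions of $\F$ and $\fl$.

\begin{fact}\label{f:basic}
Let $h$ be a power of two.
\begin{enumerate}
\item\label{f:small} Every multiple of $h$ with absolute value at most $Nh$ is
a float.
\item\label{f:large} Every float with absolute value at least $Nh/2$ is a
multiple of $h$.
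\item\label{f:grid} On $[Nh/2,Nh]$, $\fl$ rounds to the nearest multiple of
$h$, and to the even multiple in a tie.
\item\label{f:mono} $\fl$ is nondecreasing, and $\fl(-z)=-\fl(z)$.
\end{enumerate}
\end{fact}

The next lemma gives two numbers that detect whether the remaining numbers can
reach a threshold. For a power of two $U$, let
\begin{equation}\label{e:vw}
v=\frac{NU}{2};\qquad w=\frac{NU}{4}+\frac{U}{2};\qquad V=\frac{3NU}{4}.
\end{equation}
By Fact~\ref{f:basic}(\ref{f:small}), $v$, $w$, $V$, and $V+U$ are floats.

\begin{lemma}\label{l:threshold}
Let $Y$ be a nonempty multiset of positive floats.
\begin{enumerate}
\item\label{l:threshold-1} If every addition tree over a nonempty submultiset
of $Y$ has value less than $U/4$, then every addition tree over
$Y\cup\{v,w\}$ has value $V$.
\item\label{l:threshold-2} If some addition tree over $Y$ has value $U/4$,
then some addition tree over $Y\cup\{v,w\}$ has value $V+U$.
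\end{enumerate}
\end{lemma}

\begin{proof}
We apply Fact~\ref{f:basic}(\ref{f:grid}) with $h=U$ near $v$ and $V$, and with
$h=U/2$ near $w$.

Statement 1. For $0\leq s<U/4$, we have $\fl(v+s)=v$, $\fl(w+s)=w$, and
$\fl(V+s)=V$. Since $N\geq8$, $V$ is an even multiple of $U$, so
$\fl(v+w)=\fl(V+U/2)=V$. By induction, a subtree has value $v$ if it contains
the leaf $v$ but not $w$, value $w$ if it contains $w$ but not $v$, and value
$V$ if it contains both.

Statement 2. Since $w$ is an odd multiple of $U/2$, we have
$\fl(w+U/4)=w+U/2$. Adding $v$ then gives exactly $V+U$.
\end{proof}

The optimization problem of this section is the following.

\medskip
{\sc MINIMUM ERROR TREE (MET)}

{\em Input:} A precision $p$, written in unary, and a multiset $X$ of $n$
floats.

{\em Output:} An addition tree $T$ over $X$ with $e(T)=e^*_n$.
\medskip

We reduce from the problem below, which is NP-complete even when $K$ is bounded
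by a polynomial in $m$ \cite{GJ79}.

\medskip
{\sc 3-PARTITION (3PAR)}

{\em Instance:} Positive integers $K$ and $b_1,\ldots,b_{3m}$, where the $b_i$
lie strictly between $K/4$ and $K/2$ and have total $mK$.

{\em Question:} Can the $b_i$ be divided into $m$ triples of sum $K$ each?
\medskip

Fix such an instance. Let $Q$ be the smallest number of the form $2^q$ with $q$
odd and $Q\geq3K+2$. Then $Q\geq 8$, and $3$ divides $Q+1$. Write
\[
L=Q+1;\qquad W=\frac{L}{3}-K;\qquad a_i=3b_i+W;\qquad A=\{a_1,\ldots,a_{3m}\}.
\]
Here $W$ is a positive integer, and the members of $A$ have total $mL$.

\begin{lemma}\label{l:groups}
Let $Z$ be a submultiset of $A$ with sum $\sigma$, and let $j\geq1$ be an
integer with $\sigma\geq(2j-1)Q$. Then $\sigma\geq jL$. If $\sigma=jL$, then
$j=1$ and $Z$ is a triple whose corresponding $b_i$ have sum $K$.
\end{lemma}

\begin{proof}
If $j\geq2$, then $\sigma-jL\geq(j-1)Q-j>0$. So let $j=1$. Any two members of
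$A$ have sum less than $3K+2W=L-W\leq Q$, so $|Z|\geq3$. Each $a_i$ exceeds
$3K/4+W>L/4$, so $|Z|\geq4$ implies $\sigma>L$. Finally, let $|Z|=3$, and let
$K'$ be the sum of the corresponding $b_i$. Then $\sigma=L+3(K'-K)$. Since
$\sigma\geq L-1$, we have $K'\geq K$. Thus $\sigma\geq L$, with equality only if
$K'=K$.
\end{proof}

Fix $0<\epsilon\leq1$. Let $N=2^p$ be the smallest power of two that is at
least $\max\{mL,\,2m/\epsilon\}$. Write
\[
G=2Q;\qquad U=4NG;\qquad c=(N-m)G;\qquad X=A\cup\{c,v,w\},
\]
where $v$, $w$, and $V$ are given by (\ref{e:vw}). The number $c$ is a float,
and $NG/2\leq c<NG=U/4$. Since $mL\leq N$, each $a_i$ is a float and every
addition tree over a submultiset of $A$ is evaluated exactly.

\begin{lemma}\label{l:reach}
\begin{enumerate}
\item If the instance of {\rm 3PAR} is positive, then some addition tree over
$A\cup\{c\}$ has value $U/4$.
\item If some addition tree over a submultiset of $A\cup\{c\}$ has value at
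least $U/4$, then the instance of {\rm 3PAR} is positive.
\end{enumerate}
\end{lemma}

\begin{proof}
Statement 1. Divide $A$ into $m$ triples of sum $L$, evaluate each triple, and
add the $m$ results to $c$ one at a time. Since $G/2<L<G$, by
Fact~\ref{f:basic}(\ref{f:grid}) each of these $m$ additions increases the
running value by exactly $G$. The final value is $NG=U/4$.

Statement 2. The tree contains the leaf $c$, because $mL<NG$. Let
$c=c_0,c_1,\ldots,c_\ell$ be the values on the path from this leaf to its
lowest ancestor of value at least $NG$. Then $c_i=\fl(c_{i-1}+\sigma_i)$, where
$\sigma_1,\ldots,\sigma_\ell$ are the exact sums of disjoint submultisets
$Z_1,\ldots,Z_\ell$ of $A$. The $c_i$ are nondecreasing, and by
Fact~\ref{f:basic}(\ref{f:large}) they are multiples of $G$. Let
$c_i'=\min\{c_i,NG\}$ and $j_i=(c_i'-c_{i-1})/G$ for $1\leq i\leq\ell$. The
$j_i$ are nonnegative integers with total $m$.

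Suppose that $j_i\geq1$. If $c_{i-1}+\sigma_i<c_i'-G/2$, then
Fact~\ref{f:basic}(\ref{f:grid}) gives $c_i<c_i'$, which is false. Hence
$\sigma_i\geq j_iG-G/2=(2j_i-1)Q$, and $\sigma_i\geq j_iL$ by
Lemma~\ref{l:groups}. These lower bounds add up to $mL$, which is the total of
$A$. Therefore all of them hold with equality. By Lemma~\ref{l:groups} again,
the sets $Z_i$ with $j_i\geq1$ are $m$ disjoint triples that solve the instance.
\end{proof}

\begin{theorem}\label{t:hard}
For every fixed $\epsilon>0$, it is NP-hard to find an addition tree $T$ with
$e(T)\leq(3-\epsilon)e_n^*$. It is also NP-hard to decide whether some addition
tree has value $\fl(S_n)$. Both statements hold even if $p=O(\log n)$ and $X$
consists of positive integers bounded by a polynomial in $n$.
\end{theorem}

\begin{proof}
We may assume that $\epsilon\leq1$. When $K$ is polynomial in $m$, so are $Q$,
$N$, and the members of $X$, and the construction takes polynomial time. The
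exact sum of $X$ is
\[
S_n=V+\frac U2+(N-m)G+mL=V+\Bigl(\frac34-\eta\Bigr)U,
\qquad\text{where } 0<\eta=\frac{m(Q-1)}{8NQ}<\frac{\epsilon}{16}.
\]
Thus $\ulp(S_n)=U$ and $\fl(S_n)=V+U$. We now combine
Lemmas~\ref{l:threshold} and \ref{l:reach}. If the instance of 3PAR is
positive, some tree has value $V+U$, and $e^*_n=(1/4+\eta)U$. If it is
negative, every tree has value $V$ and error $(3/4-\eta)U$. Since
$\eta<\epsilon/16$, we have $(3-\epsilon)(1/4+\eta)<3/4-\eta$. Hence a tree
with $e(T)\leq(3-\epsilon)e_n^*$ has value $V$ if and only if the instance is
negative.
\end{proof}

The format has to grow with $n$ in Theorem~\ref{t:hard}. In a fixed finite
format, $X$ has only polynomially many distinct submultisets, so dynamic
programming solves MET in polynomial time, although with an enormous exponent.

\section{An optimal approximation algorithm}\label{sec:approx}

By Theorem~\ref{t:hard}, the best ratio that a polynomial-time algorithm for
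MET can have is $3$, unless P = NP. We attain this ratio by proving an absolute
bound on the error.

\subsection{Linear-time summation for general $X$}\label{sec:alg}

The {\em grain} $\gamma(x)$ of a nonzero float $x$ is the power of two of which
$x$ is an odd multiple. In other words, it is the weight of the last nonzero
bit of $x$. By the definition of $\F$,
\begin{equation}\label{e:grain}
|x|<N\gamma(x).
\end{equation}

\begin{lemma}\label{l:equal}
If two nonzero floats have the same grain, then their sum is a float.
\end{lemma}

\begin{proof}
Let $g$ be the common grain. The sum is a multiple of $2g$, and by
(\ref{e:grain}) its absolute value is less than $2Ng$. Now use
Fact~\ref{f:basic}(\ref{f:small}) with $h=2g$.
\end{proof}

A multiset $Y$ of $r\geq2$ nonzero floats is {\em rigid} if its grains are
distinct and the sum of the two members with the largest grains is not a float.
We always list a rigid $Y$ as $y_1,\ldots,y_r$ with grains $g_1>\cdots>g_r$. If
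a multiset of two or more floats is not rigid, then it offers an exact
addition. The next lemma shows that if it is rigid, then cancellation cannot
make its sum small compared with its finest grains.

\begin{lemma}\label{l:rigid}
Let $Y$ be rigid, with sum $S$.
\begin{enumerate}
\item\label{l:rigid-1} $S$ is not a float.
\item\label{l:rigid-2} If $r\geq3$, then $\ulp(S)\geq g_{r-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We show by induction that
\begin{equation}\label{e:prefix}
|y_1+\cdots+y_j|>Ng_j\qquad\text{for } 2\leq j\leq r.
\end{equation}
Since $y_1+y_2$ is a multiple of $g_2$ and is not a float, the case $j=2$
follows from Fact~\ref{f:basic}(\ref{f:small}). For $j\geq3$, the induction
hypothesis and (\ref{e:grain}) give
\begin{equation}\label{e:step}
|y_1+\cdots+y_j|>Ng_{j-1}-Ng_j\geq Ng_{j-1}/2\geq Ng_j.
\end{equation}

Statement 1. The grains are distinct, so $S$ is an odd multiple of $g_r$. By
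(\ref{e:prefix}) and Fact~\ref{f:basic}(\ref{f:large}) with $h=2g_r$, $S$ is not
a float.

Statement 2. By (\ref{e:step}) with $j=r$, we have
$N\ulp(S)>|S|>Ng_{r-1}/2$. Both $\ulp(S)$ and $g_{r-1}$ are powers of two, so
$\ulp(S)\geq g_{r-1}$.
\end{proof}

When $Y$ is rigid, some rounding is unavoidable by
Lemma~\ref{l:rigid}(\ref{l:rigid-1}). An inexact addition moves the exact sum
of the current numbers, and there may be many such additions. Rather than add
up their errors, we confine the moving sum to a short interval. For a real $S$,
define $J(S)$ as follows. If $S\in\F$, then $J(S)=\{S\}$. Otherwise, with
$U=\ulp(S)$,
\[
J(S)=\begin{cases}
[S^-,\,S^-+U/4] & \text{if } S\leq S^-+U/4;\\
[S^+-U/4,\,S^+] & \text{if } S\geq S^+-U/4;\\
[S^-,\,S^+] & \text{otherwise.}
\end{cases}
\]
Note that $J(S)$ contains both $S$ and $\fl(S)$.

\begin{lemma}\label{l:nested}
If $S'\in J(S)$, then $J(S')\subseteq J(S)$.
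\end{lemma}

\begin{proof}
This is clear if $S'\in\F$. Otherwise, $S\notin\F$ and $S^-<S'<S^+$. So $S'$
has the same neighbors and the same unit in the last place as $S$, and
$J(S')\subseteq[S^-,S^+]$. If $J(S)$ is an end quarter of $[S^-,S^+]$, then
$S'$ lies in that quarter, and $J(S')=J(S)$.
\end{proof}

The following lemma controls a single rounding near a known float.

\begin{lemma}\label{l:round}
Let $h$ be a power of two, let $f$ be a float that is a multiple of $h$, and
let $z$ be a real number that is not a multiple of $h$.
\begin{enumerate}
\item\label{l:round-1} If $|z-f|<h$, then $\fl(z)$ lies in the closed interval
between the two consecutive multiples of $h$ that enclose $z$.
\item\label{l:round-2} If $|z-f|\leq h/4$, then $|\fl(z)-f|\leq h/4$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Fact~\ref{f:basic}(\ref{f:mono}), we may assume that $z>f$, and then
$\fl(z)\geq f$.

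Statement 1. If $f+h\in\F$, then $\fl(z)\leq f+h$ by monotonicity. Otherwise,
$|f+h|\geq(N+1)h$ by Fact~\ref{f:basic}(\ref{f:small}). Then every point of
$[f,f+2h]$ has absolute value at least $Nh$. By
Fact~\ref{f:basic}(\ref{f:large}), all floats in this interval, including $f$,
are multiples of $2h$. Hence no float lies strictly between $f$ and $f+2h$, and
$\fl(z)=f$.

Statement 2. If $f+h/4\in\F$, we again use monotonicity. Otherwise, the above
argument with $h/4$ in place of $h$ shows that no float lies strictly between
$f$ and $f+h/2$. Thus $f$ is the unique float nearest to $z$, unless $z=f+h/4$
and $f+h/2\in\F$. In that case there is a tie, and it is broken in favor of
$f$, because $f$ is a multiple of $h$.
\end{proof}

Given a rigid $Y$ with $r\geq3$, we add $y_r$ to a carefully chosen
{\em partner}. The idea is to round $y_r$ tentatively to a multiple $k$ of
$g_{r-1}$ and to look for a member that could absorb $k$ exactly.

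\begin{algorithm}\label{a:partner}
(Choice of the partner of $y_r$.)
\begin{enumerate}
\item Let $k$ be the multiple of $g_{r-1}$ nearest to $y_r$. In a tie, take the
{\em odd} multiple.
\item If $k\neq0$ and some $y_j$ with $j<r$ has the same grain as $k$, return
$y_j$.
\item Otherwise, if $y_1+k\in\F$, return $y_1$.
\item Otherwise, return $y_{r-1}$.
\end{enumerate}
\end{algorithm}

Since $|y_r|<Ng_r\leq Ng_{r-1}/2$, we have $|k|\leq Ng_{r-1}/2$, and so $k$ is a
float. It serves only to select the partner and is not a node of the tree.

\begin{lemma}\label{l:key}
Let $Y$ be rigid, with $r\geq3$ and sum $S$. Let $y$ be the partner returned by
Algorithm~\ref{a:partner}. Let $S'$ be the sum of the multiset obtained from
$Y$ by replacing $y$ and $y_r$ with $\fl(y+y_r)$. Then $S'\in J(S)$.
\end{lemma}

\begin{proof}
Write $t=y_r$, $g=g_{r-1}$, $z=y+t$, and $U=\ulp(S)$. By Lemma~\ref{l:rigid},
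$S\notin\F$ and $U\geq g$. All members of $Y$ except $t$ are multiples of $g$.
Hence $S-z$ is a multiple of $g$, while $z$ and $S$ are not. Also,
$S'=(S-z)+\fl(z)$. If the partner is returned at Step 2 or 3, then
\begin{equation}\label{e:absorb}
y+k\in\F;
\end{equation}
for Step 2 this follows from Lemma~\ref{l:equal}.

We first claim that some float that is a multiple of $g$ lies at distance less
than $g$ from $z$. If (\ref{e:absorb}) holds, then $y+k$ is such a float, since
$|t-k|\leq g/2$. Otherwise $y=y_{r-1}$, and $|z|<3Ng/2$ by (\ref{e:grain}). The
multiple of $2g$ nearest to $z$ is at distance less than $g$, because $z$ is
not a multiple of $g$. Its absolute value is less than $3Ng/2+g\leq2Ng$, so it
is a float. This proves the claim.

Let $I$ be the closed interval between the two consecutive multiples of $g$
that enclose $S$. By the claim and Lemma~\ref{l:round}(\ref{l:round-1}) with
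$h=g$, translated by $S-z$, we have $S'\in I$. Since $U\geq g$, both neighbors
of $S$ are multiples of $g$. Hence
\[
S'\in I\subseteq[S^-,S^+].
\]
It remains to consider the situation where $|S-f|\leq U/4$ for a neighbor $f$
of $S$, and to prove that $|S'-f|\leq U/4$. Let $k'=f-(S-t)$. Then $k'$ is a
multiple of $g$, and $|t-k'|=|S-f|\leq U/4$. There are three cases.

{\it Case 1}: $U\geq4g$. Both endpoints of $J(S)$ are multiples of $g$, so
$I\subseteq J(S)$ and we are done.

{\it Case 2}: $U=2g$. Here $f$ is an even multiple of $g$, and
$S-t=y_1+\cdots+y_{r-1}$ is an odd multiple of $g$. So $k'$ is an odd multiple
of $g$ with $|t-k'|\leq g/2$. By the tie rule of Step 1, $k=k'$. Thus $k$ has
grain $g$, and Step 2 returns $y=y_{r-1}$. Consequently, $y+k$ is a float and a
multiple of $2g=U$.

{\it Case 3}: $U=g$. Here $|t-k'|\leq g/4$, so again $k=k'$. Assume that the
algorithm reaches Step 4. Then $y_1+k\notin\F$, so $k\neq0$, and the floats in
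$Y'=\{y_1,\ldots,y_{r-1},k\}$ have distinct grains. The two members of $Y'$
with the largest grains are either $y_1$ and $y_2$, or $y_1$ and $k$. Neither
pair has its sum in $\F$, so $Y'$ is rigid. However, the sum of $Y'$ is
$S-t+k=f\in\F$, contradicting Lemma~\ref{l:rigid}(\ref{l:rigid-1}). Therefore
(\ref{e:absorb}) holds, and $y+k$ is a float and a multiple of $g=U$.

In both Cases 2 and 3, $k=k'$ gives
\[
z-(y+k)=S-f\qquad\text{and}\qquad \fl(z)-(y+k)=S'-f.
\]
Lemma~\ref{l:round}(\ref{l:round-2}), applied with $h=U$ to the float $y+k$,
now yields $|S'-f|\leq U/4$.
\end{proof}

We can now state the whole algorithm. It never needs to know $S_n$ or
$\ulp(S_n)$.

\begin{algorithm}\label{a:sum}
Start with $Y=X$. While $|Y|\geq2$, select two members $x$ and $y$ of $Y$ by the
first rule below that applies, and replace them with a parent of value
$\fl(x+y)$.
\begin{enumerate}
\item Select a zero and any other member, or two nonzero members with the same
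grain.
\item Select the two members with the largest grains, provided that their sum
is a float or $|Y|=2$.
\item Now $Y$ is rigid and $|Y|\geq3$. Select the member with the smallest
grain and its partner from Algorithm~\ref{a:partner}.
\end{enumerate}
\end{algorithm}

For example, let $p=5$ and $X=\{128,-62,-31,-31/8\}$, which is rigid with
$S_n=31+1/8$. Here $k=-4$, and the partner of $-31/8$ is $128$. The algorithm
computes $\fl(128-31/8)=124$, then $124-62=62$, and then $62-31=31$. Had it
started with the two numbers of smallest grain, it would have obtained
$\fl(-31-31/8)=-34$ and ended at $32$, with an error of $7/8$ of a unit in the
last place.

To measure time, we charge a constant for an addition, for finding a grain, for
rounding a float to a multiple of a given power of two, and for testing whether
the sum of two floats is a float. Let $D$ be the number of bit positions in the
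format, i.e., the number of possible grains. For instance, $D=2098$ for IEEE
binary64.

\begin{theorem}\label{t:main}
Let $X$ be any multiset of floats, and let $T$ be the addition tree built by
Algorithm~\ref{a:sum}.
\begin{enumerate}
\item If $S_n\in\F$, then every addition in $T$ is exact and $e(T)=0$.
\item If $S_n\notin\F$, then $e(T)<\frac34\ulp(S_n)$.
\item $e(T)\leq3e_n^*$.
\item $T$ and its value can be computed in $O(n+D\log D)$ time, and also in
$O(n\log n)$ time independently of $D$.
\end{enumerate}
\end{theorem}

\begin{proof}
Consider one iteration, and let $S$ and $S'$ be the exact sums of $Y$ before and
after it. Under Rule 1, $S'=S$ by Lemma~\ref{l:equal}. Under Rule 2, $S'=S$ or
$S'=\fl(S)$. Under Rule 3, Lemma~\ref{l:key} applies. Thus $S'\in J(S)$ in every
case. By Lemma~\ref{l:nested} and induction, the sum of $Y$ lies in $J(S_n)$ at
all times. In particular, the value of $T$ is a float in $J(S_n)$.

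Statements 1--3. If $S_n\in\F$, then the sum of $Y$ never changes, so every
addition is exact. Otherwise, let $U=\ulp(S_n)$. If $J(S_n)$ is an end quarter
of $[S_n^-,S_n^+]$, then its only float is $\fl(S_n)$. The value of every tree
is a float, so $e(T)=e_n^*\leq U/4$. If instead $J(S_n)=[S_n^-,S_n^+]$, then the
distances from $S_n$ to its two neighbors both lie strictly between $U/4$ and
$3U/4$. Hence $e(T)<3U/4$ and $e_n^*>U/4$.

Statement 4. Keep a table with one cell for each grain, and read the members of
$X$ in their given order. If the cell for the grain of the current number is
empty, store the number there and read the next one. Otherwise, remove the
occupant, add it to the current number, and continue with the result. A zero is
held aside and added to the next number read. All these additions obey Rule 1.
There are fewer than $n$ of them and at most $n$ stores, so this pass takes
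$O(n+D)$ time. It leaves at most $D+1$ numbers. Put them in a balanced search
tree keyed by grain, keeping any zero aside. Each remaining iteration needs a
constant number of searches, insertions, and deletions, and so takes
$O(\log D)$ time. If the search tree replaces the table from the start, the
total time is $O(n\log n)$.
\end{proof}

During the pass over $X$, the only operation on the numbers besides the
additions of $T$ is finding grains. Exactness tests and tentative roundings
occur $O(D)$ times in all. We have not studied the speed of the algorithm in
practice.

\begin{corollary}\label{c:faithful}
In any fixed binary format, Algorithm~\ref{a:sum} computes a faithful rounding
of $S_n$ in $O(n)$ time by an addition tree $T$ over $X$, and
\[
e(T)\leq\tfrac32\,\alpha\,|S_n|\leq\tfrac32\,E_n^*.
\]
\end{corollary}

\begin{proof}
The value of $T$ is a float in $J(S_n)$ and hence a faithful rounding of $S_n$.
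The bounds follow from Theorem~\ref{t:main}, since $\ulp(S)\leq2\alpha|S|$ for
$S\neq0$ and $E_n^*\geq\alpha|S_n|$.
\end{proof}

\subsection{Limits of reordering}\label{sec:limits}

This section shows that three features of Theorem~\ref{t:main} are necessary.
First, the tree cannot be restricted to a sequential order. If $X$ consists of
$2N$ copies of $1$, then adding one number at a time returns $N$, because
$\fl(N+1)=N$. Second, the constant $3/4$ cannot be lowered, however much time is
spent on the search for a tree.

\begin{theorem}\label{t:sharp}
For every $p\geq3$, there are three positive floats such that every addition
tree over them has error $\bigl(\frac34-2^{-p-2}\bigr)\ulp(S_3)$.
\end{theorem}

\begin{proof}
Take $U=1$ in (\ref{e:vw}), and let $X=\{v,w,s\}$ with $s=(N-1)/(4N)$. Then $s$
is a float less than $1/4$, so every tree has value $V$ by
Lemma~\ref{l:threshold}(\ref{l:threshold-1}). On the other hand,
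$S_3=V+3/4-1/(4N)$ and $\ulp(S_3)=1$.
\end{proof}

Third, the radix matters. In radix $\beta$ with precision $p$, the floats are
the numbers $j\beta^e$ with integers $j,e$ and $|j|<\beta^p$. For $\beta=10$,
Lemma~\ref{l:equal} fails, and so does every bound on the relative error that
tends to zero as the precision grows.

\begin{theorem}\label{t:decimal}
For every radix $\beta\geq5$ and precision $p\geq2$, with rounding to nearest,
there are four floats with $S_4\neq0$ such that every addition tree over them
has error at least $|S_4|/3$.
\end{theorem}

\begin{proof}
Let $M=(\beta-1)\beta^{p-1}$. Let $X$ consist of three copies of $M+1$ and one
copy of $-3M$. These are floats, since $M+1<\beta^p$ and $3(\beta-1)<\beta^2$.
Their sum is $3$. We have $\beta^p<2M-1$ and $3M+1<\beta^{p+1}$. The floats with
absolute value between $\beta^p$ and $\beta^{p+1}$ are the multiples of $\beta$,
and $M$ is a multiple of $\beta$. As $\beta\geq5$, it follows that
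\[
\fl(2M+2)=2M;\qquad \fl(-2M+1)=-2M;\qquad \fl(3M+1)=3M.
\]
Integers of absolute value at most $\beta^p$ are not changed by rounding. The
first addition of a tree leaves either $\{2M,\,M+1,\,-3M\}$ or
$\{-2M,\,M+1,\,M+1\}$. The trees over the former have value $0$ or $1$, and
those over the latter have value $0$ or $2$. The error is therefore at least
$1$.
\end{proof}

\end{document}
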